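\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathrm{E}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\xor}{\oplus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\derive}[1]{\widetilde{#1}}

\title{Lower Tails for Tornado Tabulation from Pairwise Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimators based on hashing are reliable only if the hash function is unlikely to sample too few keys. Aamand, Bercea, Houen, Klausen, and Thorup [arXiv 2024] proved an explicit bound on this lower tail for Tornado Tabulation hashing. Their proof combines a long layer-by-layer analysis with a refinement of the local uniformity theorem of [Bercea, Beretta, Klausen, Houen, and Thorup, FOCS'23].

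In this paper, we give a short proof from first principles. It consists of three elementary lemmas about collisions between pairs of keys, and it does not use local uniformity. The resulting bound is also stronger. The constant in the exponent improves from $7$ to $4$, the added error probability is smaller, two fewer tables suffice, and the length of the keys is unrestricted.
\end{abstract}

\section{Introduction}
When keys are sampled with a fully random hash function, Chernoff bounds tell us that the size of the sample is close to its mean. Such a function is too large to store, so we want the same guarantee from a scheme that makes only a few table lookups. For Tornado Tabulation hashing~\cite{BBKHT23} the guarantee is known, but the proof of its lower half~\cite{ABHKT24} is long and delicate. Our goal is the following.
\begin{center}
\emph{Prove the lower tail bound for Tornado Tabulation by a short, self-contained argument.}
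\end{center}

\subsection{Concentration for Selection}
Keys consist of $c$ characters from an alphabet of size $s$. Tornado Tabulation extends each key by $d$ \emph{derived} characters, and can be implemented with $c+d$ tables of size $s$. A key is \emph{selected} or not according to its hash value, for example if certain bits of that value are all zero. We write $X$ for the set of selected keys and $\mu=\E[|X|]$. Formal definitions are in Section~\ref{sec:prelim}. Bounds on $|X|$ are one of the two inputs to the framework of Dahlgaard et al.~\cite{DKRT15} for analyzing hash-based estimators. The other is \emph{local uniformity}, which says that the remaining hash bits of the selected keys are fully random with high probability.

\paragraph{Earlier Bounds.}
Chernoff-style bounds for tabulation hashing begin with P\u{a}tra\c{s}cu and Thorup~\cite{PT12} and were extended in~\cite{AKKRT20,HT22}. In these works, the constant dividing the exponent is large and grows rapidly with $c$. Bercea et al.~\cite{BBKHT23} showed that for Tornado Tabulation with $\mu\le s/2$, the derived keys of $X$ are linearly independent with high probability. This gave them local uniformity and an explicit upper tail bound.

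The explicit lower tail bound is the main theorem of Aamand et al.~\cite[Theorem~1]{ABHKT24}. For $b\geq1$, $d=b+3$, $c\le\ln s$, $s\ge 2^{16}b^2$, $\mu\in[s/4,s/2]$, and $\delta>0$, it states that
\begin{equation}\label{eq:old}
\Pr\bigl[|X|<(1-\delta)\mu\bigr]<3\exp\left(\frac{-\delta^2\mu}{7}\right)+(c+b+1)\ln(s)\left(49\left(\frac3s\right)^{b}+3\left(\frac12\right)^{s/2}\right).
\end{equation}
Their proof groups the selected keys into buckets and, for every $i$, studies the \emph{layer} of buckets holding at least $i$ keys. Different ranges of $i$ need different tail estimates, each resting on the linear independence theorem of~\cite{BBKHT23}. To limit the number of layers, they sharpen that theorem, which in turn needs a new count of linearly dependent tuples of keys. We are not aware of another proof of~\eqref{eq:old}.

\paragraph{Our Technical Contribution.}
We prove the following without any of this machinery.

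\begin{theorem}\label{thm:main}
Let $b\ge1$ and $s\ge2^{16}b^2$, and let $h$ be a Tornado Tabulation hash function with any number $c$ of input characters and $d\ge b+1$ derived characters. If $\mu\in[s/4,s/2]$, then for every $\delta>0$,
\[
\Pr\bigl[|X|\le(1-\delta)\mu\bigr]\le\exp\left(\frac{-\delta^2\mu}{4}\right)+5\left(\frac2s\right)^{b}.
\]
\end{theorem}
Each of the two terms is strictly smaller than its counterpart in~\eqref{eq:old}, so taking $d=b+3$ gives~\eqref{eq:old} in full. Apart from elementary linear algebra and Markov's inequality, the proof relies on no outside results.

\paragraph{Relationship to Earlier Techniques.}
From~\cite{ABHKT24} we take the opening move: draw the last table last, which makes the buckets independent. Lemma~\ref{lem:last} then bounds a lower tail by sums over pairs, in the spirit of the inequalities of Janson~\cite{Jan90} and Maurer~\cite{Mau03}. Revealing table entries in an order where the late ones affect few keys is an idea of~\cite{PT12}, and~\cite{AKKRT20} combine it with martingales. Gaining a factor $O(1/s)$ from each derived character follows the pattern of~\cite{BBKHT23}. The count of independent tuples in Section~\ref{sec:heavy} is a weighted form of Bshouty's argument for a fixed bucket in linear hashing~\cite{Bsh26}. The new step is to charge each colliding pair to the rarest character on which its keys differ, and to cap the charge to each rare character.

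\subsection{Roadmap of the Paper}
Section~\ref{sec:prelim} defines the hash function. Section~\ref{sec:tech} sets up the analysis and states the three lemmas, which are proved in Section~\ref{sec:collisions}. Section~\ref{sec:final} combines them.

\section{Preliminaries: Tornado Tabulation Hashing}\label{sec:prelim}
The alphabet $\Sigma$ and the range $\cR$ each consist of all bit strings of some fixed length, $s=|\Sigma|$, and $\xor$ is bitwise exclusive or. A \emph{simple tabulation} function on $\Sigma^k$ maps $x_1\cdots x_k$ to $T_1[x_1]\xor\dots\xor T_k[x_k]$, where all entries of the tables $T_i$ are independent and uniform in the range of the function.

Tornado Tabulation uses independent simple tabulation functions $\derive h_j:\Sigma^{c+j-1}\to\Sigma$ for $j=0,\dots,d$ and $\widehat h:\Sigma^{c+d}\to\cR$. The \emph{derived key} $\derive x\in\Sigma^{c+d}$ of $x\in\Sigma^c$ is given by
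\[
\derive x_i=x_i\quad(i<c),\qquad
\derive x_c=x_c\xor\derive h_0(x_1\cdots x_{c-1}),\qquad
\derive x_{c+j}=\derive h_j(\derive x_1\cdots\derive x_{c+j-1})\quad(1\le j\le d),
\]
and the hash value is $h(x)=\widehat h(\derive x)$. Given $\derive h_0$, we can recover $x$ from $\derive x_1\cdots\derive x_c$. Hence the derived keys of distinct keys already differ within the first $c$ positions.

\medskip\noindent\textbf{Selection.}
Each key $x$ has a fixed set $R_x\subseteq\cR$, and we let
\[
X=\{x\in\Sigma^c\mid h(x)\in R_x\},\qquad p_x=|R_x|/|\cR|,\qquad \mu=\sum_x p_x .
\]
This covers every selector function considered in~\cite{ABHKT24}. In particular, to select from a set $A$ by a bitmask, let $R_x$ be the values matching the mask for $x\in A$, and let $R_x=\emptyset$ otherwise.

\medskip\noindent\textbf{Position Characters.}
A \emph{position character} is a pair $(i,\alpha)$ of a position $i$ and a character $\alpha\in\Sigma$. We identify a string $z_1\cdots z_k$ with the set $\{(1,z_1),\dots,(k,z_k)\}$. Sets of position characters form a vector space over $\mathbb F_2$ under symmetric difference $\sd$. A simple tabulation function extends to this space by taking the exclusive or of the entries indexed by a set. The extension is a uniformly random linear map, so it sends linearly independent vectors to independent uniform values.

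\section{Technical Contribution}\label{sec:tech}
Throughout Sections~\ref{sec:tech} and~\ref{sec:collisions}, we assume $d\ge1$, $s\ge2^{15}$, and $0<\mu\le s/2$. We set
\[
L=4s^{1/5}\ge32
\]
and fix a parameter $0<\lambda\le1/L$. The aim is to bound the expectation of $e^{-\lambda|X|}$ outside an unlikely event.

\subsection{High-Level Analysis}
Write $\bar x=\derive x_1\cdots\derive x_{c+d-1}$ for the derived key without its last character, and call $\derive x_{c+d}$ the \emph{bucket} of $x$. We generate $h$ in three independent stages.
\begin{description}
\item[Stage 1.] Draw $\cD=(\derive h_0,\dots,\derive h_{d-1})$. This determines the strings $\bar x$, which are distinct.
\item[Stage 2.] For each position character $a$ in the first $c+d-1$ positions, draw the pair $U[a]\in\cR\times\Sigma$ consisting of the entries for $a$ in $\widehat h$ and in $\derive h_d$. Let $\bar h(x)=\bigoplus_{a\in\bar x}U[a]$. Then $\bar h(x)=(g(x),\derive x_{c+d})$ for some $g(x)\in\cR$.
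\item[Stage 3.] Draw the last table $T:\Sigma\to\cR$ of $\widehat h$. Now $h(x)=g(x)\xor T[\derive x_{c+d}]$.
\end{description}

\paragraph{Collisions.}
Given $\cD$ and $U$, each key $x$ is selected with probability exactly $p_x$, and different buckets are independent. The only dependence is within buckets, and we measure it by
\[
\kappa(x,y)=\Pr\bigl[x,y\in X\text{ and }\derive x_{c+d}=\derive y_{c+d}\;\big|\;\cD,U\bigr]\qquad(x\ne y).
\]

\paragraph{Heavy and Light Characters.}
After Stage 1, each position character $a$ in the first $c+d-1$ positions has a \emph{weight}
\[
w(a)=\sum_{x\,:\,a\in\bar x}p_x .
\]
We call $a$ \emph{heavy} if $w(a)>L$, and \emph{light} otherwise. List these position characters by non-increasing weight, breaking ties by a fixed rule. The \emph{pivot} of a pair of distinct keys $\{x,y\}$ is the element of $\bar x\sd\bar y$ that comes last in the list. Weights, list, and pivots depend only on $\cD$. We charge each unordered pair to its pivot, defining
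\[
C_a=\sum_{\{x,y\}\text{ with pivot }a}\kappa(x,y),\qquad
H=\sum_{a\text{ heavy}}C_a,\qquad
Z=\sum_{a\text{ light}}\min\{1,\lambda^2C_a\}.
\]
Pivots are useful for the following reason.

\begin{observation}\label{obs:pair}
Fix $\cD$ and reveal the entries of $U$ in the order of the list. If $\{x,y\}$ has pivot $a$, then $\kappa(x,y)$ is determined once $U[a]$ is revealed, and its expectation given the entries before $U[a]$ is $p_xp_y/s$.
\end{observation}
\begin{proof}
Let $(u,\gamma)=\bar h(x)\xor\bar h(y)=\bigoplus_{a'\in\bar x\sd\bar y}U[a']$. The last term of this sum to be revealed is $U[a]$. So $(u,\gamma)$ is known at that point, and it is uniform in $\cR\times\Sigma$ given the earlier entries. If $\gamma\neq0$, the buckets differ and $\kappa(x,y)=0$. If $\gamma=0$, then $h(y)=h(x)\xor u$, and Stage 3 makes $h(x)$ uniform, so $\kappa(x,y)=|R_x\cap(R_y\xor u)|/|\cR|$. Averaging over $(u,\gamma)$ gives $p_xp_y/s$.
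\end{proof}

\subsection{Main Ingredients}
There is one lemma for each stage, taken in reverse order. The first bounds the cost of dependence in terms of $H$ and $Z$. For a lower tail, a key can cost us at most its own contribution, however many keys it collides with. This explains the cap in $Z$, and it is why we never have to bound the size of a bucket.

\begin{lemma}[The last table]\label{lem:last}
$\displaystyle\E\bigl[e^{-\lambda|X|}\;\big|\;\cD,U\bigr]\le\exp\bigl(-\lambda\mu+\lambda^2\mu/2+\lambda^2H+Z\bigr).$
\end{lemma}

The capped terms of $Z$ are revealed one at a time, so $Z$ obeys the usual bound for sums of variables in $[0,1]$.

\begin{lemma}[Light characters]\label{lem:light}
$\displaystyle\E\bigl[e^{Z}\bigr]\le\exp\left((e-1)\lambda^2\cdot\frac{\mu^2}{2s}\right).$
\end{lemma}

Finally, each derived character drawn in Stage 1 gives a pair a fresh chance of a light pivot. Heavy pivots are therefore so rare that a first moment suffices.

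\begin{lemma}[Heavy characters]\label{lem:heavy}
$\displaystyle\E[H]\le\frac{\mu^2}{2s}\left(\frac2s\right)^{d-1}.$
\end{lemma}

\section{Collisions}\label{sec:collisions}

\subsection{The Last Table: Proof of Lemma~\ref{lem:last}}
Fix $\cD$ and $U$, so that all expectations are over $T$. Write $y\prec x$ if the pivot of $\{x,y\}$ lies in $\bar x$. This is a total order on the keys: it compares the numbers $\sum_{a\in\bar x}2^{\mathrm{rank}(a)}$, where $\mathrm{rank}(a)$ is the place of $a$ in the list.

Let $I_x$ be the indicator of $x\in X$, and let $N_x$ be the number of selected keys $y\prec x$ in the bucket of $x$. Put
\[
K_x=\E[I_xN_x]=\sum_{y\prec x}\kappa(x,y).
\]
Let $X_\alpha$ be the set of selected keys in bucket $\alpha$. As $x$ runs through $X_\alpha$, the number $N_x$ takes each of the values $0,1,\dots,|X_\alpha|-1$ once. Summing a geometric series, we get
\[
1-e^{-\lambda|X_\alpha|}=(1-e^{-\lambda})\sum_{x\in X_\alpha}e^{-\lambda N_x}.
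\]
The sets $X_\alpha$ are independent, since $X_\alpha$ depends only on $T[\alpha]$. Using $\ln t\le t-1$,
\[
\ln\E\bigl[e^{-\lambda|X|}\bigr]\le-\sum_{\alpha\in\Sigma}\E\bigl[1-e^{-\lambda|X_\alpha|}\bigr]=-(1-e^{-\lambda})\sum_x\E\bigl[I_xe^{-\lambda N_x}\bigr].
\]
The variable $I_xe^{-\lambda N_x}$ is non-negative and at least $I_x-\lambda I_xN_x$, so its expectation is at least $p_x-\min\{p_x,\lambda K_x\}$. Since $\lambda-\lambda^2/2\le1-e^{-\lambda}\le\lambda$, it follows that
\begin{equation}\label{eq:trunc}
\ln\E\bigl[e^{-\lambda|X|}\bigr]\le-\lambda\mu+\lambda^2\mu/2+\sum_x\min\{\lambda p_x,\lambda^2K_x\}.
\end{equation}

We now regroup the last sum by pivot. For $a\in\bar x$, let $K_{x,a}$ be the sum of $\kappa(x,y)$ over the keys $y$ for which $\{x,y\}$ has pivot $a$. Then $K_x=\sum_{a\in\bar x}K_{x,a}$ by the definition of $\prec$. Also $C_a=\sum_{x:a\in\bar x}K_{x,a}$, because the pivot of a pair belongs to exactly one of its two keys. The function $t\mapsto\min\{\lambda p_x,t\}$ is subadditive on $t\ge0$, so
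\[
\sum_x\min\{\lambda p_x,\lambda^2K_x\}
\le\sum_a\sum_{x\,:\,a\in\bar x}\min\{\lambda p_x,\lambda^2K_{x,a}\}
\le\sum_a\min\{\lambda w(a),\lambda^2C_a\}.
\]
For light $a$ we have $\lambda w(a)\le\lambda L\le1$, so the right-hand side is at most $\lambda^2H+Z$. Inserting this in~\eqref{eq:trunc} proves the lemma.\qed

\subsection{Light Characters: Proof of Lemma~\ref{lem:light}}
Fix $\cD$ and reveal the entries of $U$ in the order of the list. By Observation~\ref{obs:pair}, $C_a$ is determined once $U[a]$ is revealed, and its expectation given the earlier entries is the fixed number
\[
m_a=\sum_{\{x,y\}\text{ with pivot }a}\frac{p_xp_y}{s}.
\]
Since $e^t\le1+(e-1)t$ for $t\in[0,1]$,
\[
\E\Bigl[e^{\min\{1,\lambda^2C_a\}}\;\Big|\;\text{entries before }U[a]\Bigr]\le1+(e-1)\lambda^2m_a\le\exp\bigl((e-1)\lambda^2m_a\bigr).
\]
Applying this to the light characters from last to first gives $\E[e^Z\mid\cD]\le\exp\bigl((e-1)\lambda^2\sum_am_a\bigr)$. Each pair has one pivot, so $\sum_am_a\le\mu^2/(2s)$. As this holds for every $\cD$, the lemma follows.\qed

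\subsection{Heavy Characters: Proof of Lemma~\ref{lem:heavy}}\label{sec:heavy}
We first show that for every key $x$ and every $j\in\{1,\dots,d-1\}$,
\begin{equation}\label{eq:heavy}
\Pr\bigl[(c+j,\derive x_{c+j})\text{ is heavy}\;\big|\;\derive h_0,\dots,\derive h_{j-1}\bigr]\le1/s.
\end{equation}
Fix $\derive h_0,\dots,\derive h_{j-1}$. For each key $y$, let $v_y=(\derive x_1\cdots\derive x_{c+j-1})\sd(\derive y_1\cdots\derive y_{c+j-1})$. These vectors are distinct. The keys agreeing with $x$ in position $c+j$ form the set $B=\{y\mid\derive h_j(v_y)=0\}$, and the character in~\eqref{eq:heavy} is heavy exactly when $\sum_{y\in B}p_y>L$. Define
\[
M=\sum_{\substack{(y_1,\dots,y_5)\in B^5\\ v_{y_1},\dots,v_{y_5}\text{ linearly independent}}}p_{y_1}\cdots p_{y_5}.
\]
A fixed tuple with linearly independent vectors lies in $B^5$ with probability $s^{-5}$, so $\E[M]\le(\mu/s)^5\le2^{-5}$.

Suppose that $\sum_{y\in B}p_y>L$, and build such a tuple one key at a time. At each step, the span of the vectors chosen so far has at most $16\le L/2$ elements. It thus excludes at most $L/2$ keys, each with $p_y\le1$, and the values $p_y$ of the remaining keys in $B$ sum to at least $L/2$. Hence $M\ge(L/2)^5$. By Markov's inequality, this has probability at most $L^{-5}\le1/s$, proving~\eqref{eq:heavy}.

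Now take distinct keys $x$ and $y$. If their pivot is heavy, then so is every element of $\bar x\sd\bar y$, since the pivot has the least weight among them. In that case, for every $j\in\{1,\dots,d-1\}$,
\[
\derive x_{c+j}=\derive y_{c+j}\qquad\text{or}\qquad(c+j,\derive x_{c+j})\text{ is heavy}.
\]
The $j$th of these events is determined by $\derive h_0,\dots,\derive h_j$. Given $\derive h_0,\dots,\derive h_{j-1}$, its first alternative has probability $1/s$ because $v_y$ is non-zero, and its second has probability at most $1/s$ by~\eqref{eq:heavy}. So the pivot is heavy with probability at most $(2/s)^{d-1}$. Whether it is heavy depends only on $\cD$, and $\E[\kappa(x,y)\mid\cD]=p_xp_y/s$ by Observation~\ref{obs:pair}. Therefore
\[
\E[H]\le\sum_{\{x,y\}}\frac{p_xp_y}{s}\left(\frac2s\right)^{d-1}\le\frac{\mu^2}{2s}\left(\frac2s\right)^{d-1},
\]
as claimed.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}
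The three lemmas combine to a more general bound, from which Theorem~\ref{thm:main} follows by choosing~$\lambda$.

\begin{theorem}\label{thm:general}
Let $d\ge1$, $s\ge2^{15}$, $0<\mu\le s/2$, and $L=4s^{1/5}$. For all $\delta>0$ and $0<\lambda\le1/L$,
\[
\Pr\bigl[|X|\le(1-\delta)\mu\bigr]\le\exp\left(-\lambda\delta\mu+\lambda^2\mu\left(\frac12+\frac\mu s\right)\right)+4\left(\frac2s\right)^{d-1}.
\]
\end{theorem}
\begin{proof}
Let $\cG$ be the event that $H\le\mu^2/(8s)$. By Lemma~\ref{lem:heavy} and Markov's inequality, $\cG$ fails with probability at most $4(2/s)^{d-1}$. Since $\cG$ is determined by $\cD$ and $U$, Lemmas~\ref{lem:last} and~\ref{lem:light} give
\[
\E\bigl[e^{-\lambda|X|}\cdot\mathbf 1_{\cG}\bigr]
\le\exp\left(-\lambda\mu+\frac{\lambda^2\mu}{2}+\frac{\lambda^2\mu^2}{8s}\right)\E\bigl[e^Z\bigr]
\le\exp\left(-\lambda\mu+\frac{\lambda^2\mu}{2}+\frac{\lambda^2\mu^2}{s}\right),
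\]
where we used $1/8+(e-1)/2<1$. By Markov's inequality again, the probability that both $\cG$ and $|X|\le(1-\delta)\mu$ hold is at most $e^{\lambda(1-\delta)\mu}$ times this bound. Adding the probability that $\cG$ fails finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:general}. Its second term is at most $4(2/s)^b$ since $d\ge b+1$, and its first term is at most $\exp(-\lambda\delta\mu+\lambda^2\mu)$ since $\mu\le s/2$.

If $\delta\le2/L$, we take $\lambda=\delta/2$, and the first term is at most $\exp(-\delta^2\mu/4)$.

If $\delta>2/L$, we take $\lambda=1/L$, and the first term is at most $\exp(-\mu/L^2)$. We have $\mu\ge s/4$, $b\le\sqrt s/256$, and $\ln s=10\ln(s^{1/10})\le(10/e)s^{1/10}\le4s^{1/10}$. Hence
\[
\frac{\mu}{L^2}\ge\frac{s^{3/5}}{64}=\frac{\sqrt s}{256}\cdot4s^{1/10}\ge b\ln s,
\]
so the first term is at most $s^{-b}\le(2/s)^b$. In both cases we obtain the stated bound.
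\end{proof}

\paragraph{Smaller Samples.}
Theorem~\ref{thm:general} does not require $\mu\ge s/4$. For $\delta\le1/L$, the choice $\lambda=\delta/(1+2\mu/s)$ turns its first term into $\exp\bigl(-\delta^2\mu/(2+4\mu/s)\bigr)$. In this range of $\delta$, the constant in the exponent is thus at most $3$ when $\mu\le s/4$. As $\mu/s\to0$, it tends to the constant $2$ of the classic lower tail bound for fully random hashing.

\end{document}
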